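\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Rob}{\mathbf 1_{\{b=5/3\}}}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\logit}{logit}

\title[Non-gradient exclusion on the Sierpinski gasket]{Density fluctuations in and out of equilibrium for non-gradient exclusion processes on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

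\begin{abstract}
We study exclusion processes with speed change on the Sierpinski gasket, in contact with three reservoirs of arbitrary strength. No gradient condition is assumed. For attractive rates we prove a central limit theorem for the density out of equilibrium, with unequal reservoirs and a non-constant initial profile. The limit is the Ornstein-Uhlenbeck process obtained by linearizing a nonlinear heat equation with Dirichlet, Robin or Neumann boundary conditions. In equilibrium we prove the functional central limit theorem without assuming attractiveness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the Gaussian fluctuations of a conservative interacting particle system on a fractal. Chen and Gon\c calves \cite{CG} considered the symmetric simple exclusion process on the Sierpinski gasket, with reservoirs at the three corners whose rates are scaled by $b^{-N}$. They derived the heat equation with Dirichlet, Robin or Neumann boundary conditions for $b<5/3$, $b=5/3$ and $b>5/3$, respectively. They also showed that the fluctuations are Ornstein-Uhlenbeck when the reservoirs are identical and the process is stationary. Two extensions were left for later work: more general symmetric rates, and fluctuations out of equilibrium. We treat the two together.

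When the jump rates depend on the configuration, the current is in general not a gradient, and the equations for the correlations do not close. On $\mathbb Z^d$ such models are handled by the non-gradient method of Varadhan and Quastel \cite{V,Q}, which also gives the equilibrium fluctuations \cite{Lu,Fu}. That method uses translation invariance. On the gasket, hydrodynamics and equilibrium fluctuations are known for the zero-range process \cite{J1,J2}, and hydrodynamics for simple exclusion with a reaction term \cite{vMT}. Both are gradient models.

Out of equilibrium, linear models can be treated through their correlation functions \cite{LMO,DPS}. For nonlinear models on the torus we refer to Chang and Yau \cite{CY}, Jara and Menezes \cite{JM}, and Landim and Sethuraman \cite{LS}. The last paper covers gradient speed-change exclusion in dimension $d\le3$, and lists the non-gradient case as open. We know of no earlier central limit theorem for a non-gradient exclusion process on a fractal, even in equilibrium.

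\subsection{Results at a glance}

\subsubsection{Non-equilibrium fluctuations (Theorem \ref{thm:noneq})}
Suppose the rates are attractive, and start from a product measure with a continuous profile. The density follows $\partial_t\rho=\frac23\Delta\Phi(\rho)$, where $\Phi'=D$ is given by a variational formula. We prove that, for every $b>0$ and all reservoir densities, the fluctuations around the mean are asymptotically Gaussian. Their covariance is expressed through the linearized equation and the energy measures of the gasket.

We do not use a Boltzmann-Gibbs principle. We differentiate the backward Kolmogorov equation with respect to the occupation variables, and homogenize the resulting linear system under the true law of the process. The idea of deducing a central limit theorem from homogenization of a differentiated equation comes from Naddaf and Spencer \cite{NS}. The main new step is an energy inequality for the linear system (Proposition \ref{prop:energy}).

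\subsubsection{Equilibrium fluctuations (Theorem \ref{thm:eq})}
In equilibrium we obtain convergence in path space for all uniformly elliptic, homogeneous rates of finite range. Constant nearest-neighbor rates give back \cite[Theorem 2]{CG}. Both theorems use an analog on the gasket of Varadhan's decomposition of the current (Proposition \ref{prop:decomp}). We obtain it from two subadditive variational problems, following the approach of \cite{GGM,FGW} in Euclidean space.

\subsubsection{Open problems}
We expect Theorem \ref{thm:noneq} to hold without attractiveness, but we have not been able to prove this. Attractiveness is used only for the two maximum principles of Lemma \ref{lem:max}. Also, Theorem \ref{thm:noneq} concerns finite-dimensional distributions and covariances. We do not prove Skorokhod tightness out of equilibrium, and we do not treat the stationary state with unequal reservoirs.

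\subsection*{Organization of the paper}
The model is defined in \S\ref{sec:model} and the results are stated in \S\ref{sec:results}. The decomposition of the current is proved in \S\ref{sec:cell}, and Theorem \ref{thm:eq} is deduced in \S\ref{sec:eq}. The proof of Theorem \ref{thm:noneq} takes up \S\ref{sec:energy}--\S\ref{sec:clt}.

\section{Model}\label{sec:model}

\subsection{Sierpinski gasket}
Let $K$ be the gasket, $V_0$ the set of its three corners, and $m$ its self-similar probability measure. Let $\G_N=(V_N,E_N)$ be the level-$N$ approximating graph, so that $3^N/|V_N|\to\frac23$. An \emph{$M$-cell} is one of the $3^M$ copies of $K$ of side $2^{-M}$. A \emph{cell of order $k$} in $\G_N$ is the part of $\G_N$ in an $(N-k)$-cell; it is a copy of $\G_k$. Distances between sites are graph distances.

\subsection{Exclusion process with speed change}
Fix integers $r\ge0$ and $R\ge2^r$. A \emph{bond} is a pair of distinct sites in a common cell of order $r$. For $r=0$ the bonds are the edges. We give each bond an orientation $e=(x,y)$, and call the set of sites within distance $R$ of $e$ its \emph{support}.

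Let $\Omega_N=\{0,1\}^{V_N}$. We write $\eta^{xy}$ for $\eta$ with the values at $x$ and $y$ exchanged, and $\eta^{z,i}$ for $\eta$ with the value at $z$ set to $i$. For $g:\Omega_N\to\mathbb R$ and any pair $e=(x,y)$ put
\begin{gather*}
\partial_zg(\eta)=g(\eta^{z,1})-g(\eta^{z,0}),\qquad
d_eg=g|_{\eta(x)=0,\,\eta(y)=1}-g|_{\eta(x)=1,\,\eta(y)=0},\\
\omega_e=\eta(x)-\eta(y),\qquad \nabla_eg(\eta)=g(\eta^{xy})-g(\eta)=\omega_e\,d_eg .
\end{gather*}
A function $F$ on the sites is identified with the linear function $\sum_xF(x)\eta(x)$. Thus $\partial_xF=F(x)$ and $d_eF=F(y)-F(x)$.

Each bond $e=(x,y)$ has a rate $c_e:\Omega_N\to[c_-,c_+]$, where $0<c_-\le c_+<\infty$ are fixed. We assume:
\begin{itemize}
\item (Locality) $c_e$ depends only on the sites of the support of $e$ other than $x$ and $y$.
\item (Homogeneity) An isomorphism between two cells of the same order, possibly in different graphs $\G_N$, preserves the rates of those bonds whose support contains no corner of the cell.
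\end{itemize}
Given $b>0$ and $\lambda_\pm(a)>0$ for $a\in V_0$, set $\lambda_\Sigma=\lambda_++\lambda_-$ and $\bar\rho=\lambda_+/\lambda_\Sigma$. The process $\eta_t=\eta^N_t$ has generator
\[
5^N\Big(\sum_ec_e\nabla_e+b^{-N}\sum_{a\in V_0}L_a\Big),\qquad L_a=\lambda_\Sigma(a)\big(\bar\rho(a)-\eta(a)\big)\partial_a .
\]
Here $L_a$ creates a particle at $a$ at rate $\lambda_+(a)$ and removes one at rate $\lambda_-(a)$. The model of \cite{CG} is the case $r=0$, $c_e\equiv1$. We write
\[
\sigma_N=(5/3)^N,\qquad\beta_N=\sigma_Nb^{-N},\qquad\chi(\rho)=\rho(1-\rho),
\]
and $E_\rho$ for expectation under the Bernoulli measure $\nu_\rho$.

The rates are \emph{attractive} if the semigroup of $\sum_ec_e\nabla_e$ maps increasing functions to increasing functions. See \cite{GS} for general criteria.

\begin{remark}[Examples]
Let $\eta(z)=0$ and $\eta'=\eta^{z,1}$. If a jump $x\to y$ is faster in $\eta'$, couple the excess with the jump $x\to z$ in $\eta$. If it is faster in $\eta$, couple the excess with the jump $z\to y$ in $\eta'$. When the latter jumps have enough rate, this coupling preserves the order. This is the case for all rates with values in $[1,1+|V_r|^{-1}]$ that depend only on the cell of order $r$ containing the bond. It is also the case for
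\[
r=0,\qquad c_{xy}=1+\gamma\,\eta(z),\qquad -\tfrac12\le\gamma\le1,
\]
where $z$ is the third vertex of the cell of order $0$ containing $x$ and $y$.
\end{remark}

\section{Density fluctuations: Statement of results}\label{sec:results}

\subsection{Energy and energy measures}
Let $\E_N(F)=\sigma_N\sum_{e\in E_N}(d_eF)^2$ and $\E=\lim_N\E_N$, with domain $\F\subset C(K)$. Put $\F_b=\F$ if $b\ge5/3$, and $\F_b=\{F\in\F:F|_{V_0}=0\}$ if $b<5/3$. We use the following standard facts \cite{Ki,St}.

For $F:V_k\to\mathbb R$ let $\|F\|^2=\sum_{e\in E_k}(d_eF)^2$. Then
\begin{equation}\label{eq:res}
|F(x)-F(y)|^2\le C(5/3)^k\|F\|^2 .
\end{equation}
In particular $\F$ embeds compactly in $C(K)$. If $p$ is harmonic on $\G_k$ off the corners, then
\begin{equation}\label{eq:harm}
\|p|_W\|^2\le C(3/5)^i\|p\|^2\quad\text{for every cell $W$ of order }k-i .
\end{equation}
The symmetries of $\G_k$ act absolutely irreducibly on the harmonic functions modulo constants. The piecewise harmonic interpolants of $F\in\F$ converge to $F$ in $\F$. The energy measure $\Gamma(F,H)$ is the weak limit of the measures giving mass $\sigma_Nd_eF\,d_eH$ to each edge $e\in E_N$. It has no atoms and satisfies the Leibniz and chain rules; we write $\Gamma(F)=\Gamma(F,F)$. Finally, $\E(F,H)=-\int H\Delta F\,dm+\sum_aH(a)\partial^\perp F(a)$ for $F\in{\rm dom}\,\Delta$ and $H\in\F$.

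\subsection{The diffusion coefficient}
Call a bond of $\G_k$ \emph{extreme} if its support contains a corner. Put $c^k_e=c_-$ on extreme bonds and $c^k_e=c_e$ on the others. Let $V_k^\circ$ be the set of sites which lie in no extreme bond. A function on $\Omega_k$ is \emph{interior} if it depends only on $V_k^\circ$. For $\rho\in(0,1)$ and harmonic $p$ define
\begin{equation}\label{eq:Dk}
D_k(\rho)\|p\|^2=\min_{\Psi\ \rm interior}\ \sum_eE_\rho\big[c_e^k\,(d_e(p+\Psi))^2\big].
\end{equation}
By symmetry $D_k$ does not depend on $p$. Lemma \ref{lem:D} shows that $D=\lim_kD_k$ exists, belongs to $C^1(0,1)$, and satisfies $c_-\le D\le C$. We set $\Phi(\rho)=\int_0^\rho D$.

\subsection{Weak formulation of the equations}
Fix a continuous profile $\varrho:K\to(0,1)$ and a time horizon $T$.

\begin{definition}[Hydrodynamic equation]
A weak solution is a function $\rho\in L^2(0,T;\F)\cap C([0,T];L^2(m))$, with values in a compact subset of $(0,1)$, such that $\rho_0=\varrho$, $\rho_s|_{V_0}=\bar\rho$ for a.e.\ $s$ if $b<5/3$, and for all $H\in\F_b$
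\begin{equation}\label{eq:hyd}
\frac d{ds}\int\rho_sH\,dm=-\frac23\Big[\E(\Phi(\rho_s),H)+\Rob\sum_a\lambda_\Sigma(a)(\rho_s(a)-\bar\rho(a))H(a)\Big].
\end{equation}
\end{definition}

\begin{definition}[Backward linearized equation]
Let $t\le T$ and $G\in C(K)$. A weak solution is a bounded function $F\in L^2(0,t;\F_b)$, weakly continuous from $[0,t]$ to $L^2(m)$, such that $F_t=G$ and for all $H\in\F_b$
\begin{equation}\label{eq:lin}
\frac d{ds}\int F_sH\,dm=\frac23\Big[\E(F_s,D(\rho_s)H)+\Rob\sum_a\lambda_\Sigma(a)F_s(a)H(a)\Big].
\end{equation}
\end{definition}

In the bulk, \eqref{eq:lin} reads $\partial_sF+\frac23D(\rho)\Delta F=0$.

\subsection{Ornstein-Uhlenbeck limits}
Let $\rho^N_t(x)=\mathbb E[\eta_t(x)]$. The density fluctuation field is
\[
\Y^N_t(G)=|V_N|^{-1/2}\sum_{x\in V_N}G(x)\big(\eta_t(x)-\rho^N_t(x)\big).
\]

\begin{theorem}[Non-equilibrium fluctuations]\label{thm:noneq}
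Assume that the rates are attractive. Let $b>0$ and $\lambda_\pm>0$ be arbitrary, and let the variables $\eta_0(x)$ be independent with means $\varrho(x)$. Then:
\begin{enumerate}
\item Equations \eqref{eq:hyd} and \eqref{eq:lin} have unique weak solutions.
\item For $t\le T$ and $G\in C(K)$ we have $|V_N|^{-1}\sum_xG(x)\rho^N_t(x)\to\int G\rho_t\,dm$. Moreover $\mathbb E[\Y^N_t(G)^2]\le C\|G\|_\infty^2$, with $C$ independent of $N$, $t$ and $G$.
\item The finite-dimensional distributions and the covariances of $\{\Y^N_t(G):t\le T,\ G\in C(K)\}$ converge to those of a centered Gaussian field $\Y$. If $F$ and $F'$ solve \eqref{eq:lin} with data $(t,G)$ and $(t',G')$, then
\begin{multline}\label{eq:cov}
\mathbb E[\Y_t(G)\Y_{t'}(G')]=\int\chi(\varrho)F_0F_0'\,dm+\frac43\int_0^{t\wedge t'}\!\!\int_K\chi(\rho_s)D(\rho_s)\,d\Gamma(F_s,F'_s)\,ds\\
+\frac23\Rob\int_0^{t\wedge t'}\sum_a\big[\lambda_+(a)(1-\rho_s(a))+\lambda_-(a)\rho_s(a)\big]F_s(a)F_s'(a)\,ds .
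\end{multline}
\end{enumerate}
\end{theorem}

Suppose next that $\bar\rho(a)=\rho$ for all $a$, so that $\nu_\rho$ is reversible. Let $\mathsf A\ge0$ be the self-adjoint operator on $L^2(m)$ associated with the form
\[
\E_b(F)=D(\rho)\E(F)+\Rob\sum_a\lambda_\Sigma(a)F(a)^2,\qquad F\in\F_b .
\]
Its eigenvalues grow polynomially \cite{Ki}, so $\mathcal S_b=\bigcap_n{\rm dom}\,\mathsf A^n$ is a nuclear Fr\'echet space.

\begin{theorem}[Equilibrium fluctuations]\label{thm:eq}
Let the rates be as in \S\ref{sec:model}, not necessarily attractive, and start from $\nu_\rho$. For every $b>0$, $\Y^N$ converges in distribution in the Skorokhod space of $\mathcal S_b'$-valued paths on $[0,T]$. The limit is the Ornstein-Uhlenbeck process such that $\Y_0$ is a white noise of variance $\chi(\rho)$ and, for every $F\in\mathcal S_b$,
\[
\Y_t(F)-\Y_0(F)+\frac23\int_0^t\Y_s(\mathsf AF)\,ds
\]
is a continuous martingale with quadratic variation $\frac43\chi(\rho)\E_b(F)\,t$.
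\end{theorem}

\subsection{Heuristics}
The function $u_s(\eta)=\mathbb E[\sum_xG(x)\eta_t(x)\,|\,\eta_s=\eta]$ makes $u_s(\eta_s)$ a martingale. So it suffices to find the limit of its bracket, which is quadratic in $du$. The derivative $\partial_xu_s$ is the response to one extra particle at $x$, and should be close to $F_s(x)$. The gradient $du$ should then be close to the gradient of the minimizer in \eqref{eq:Dk} whose boundary values are given by $F_s$. Proposition \ref{prop:weak} proves a weak form of this, and the energy inequality upgrades it to strong convergence.

\section{Replacement lemmas}\label{sec:cell}

In this section constants are uniform for $\rho$ in compact subsets of $(0,1)$.

\subsection{Paths and smoothing}
The first lemma will serve in place of the moving particle lemma of \cite{Ch}.

\begin{lemma}\label{lem:path}
Let $S$ be a connected union of at most four cells of order $k$, with weights $a_e\ge0$ on its edges. Any $x,y\in S$ are joined by a self-avoiding path with $\sum_{\rm path}a_e\le C(5/3)^{k/2}(\sum_ea_e^2)^{1/2}$.
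\end{lemma}
\begin{proof}
Apply \eqref{eq:res} to the weighted distance from $x$.
\end{proof}

If the path is $e_1,\dots,e_L$, the transposition of $x$ and $y$ is the product of those of $e_1,\dots,e_L,e_{L-1},\dots,e_1$. In any orthogonal representation of the permutations of $S$, write $\nabla_{xy}$ for the transposition minus the identity. We obtain
\begin{equation}\label{eq:mpl}
\|\nabla_{xy}g\|^2\le C(5/3)^k\sum_{e\subset S}\|\nabla_eg\|^2 .
\end{equation}
We use two representations, $L^2(\mu)$ and $L^2(\mu;\mathbb R^S)$, where $\mu$ is invariant under permutations of $S$. In the second, permutations act on both the configuration and the component. Then $\partial g=(\partial_xg)_{x\in S}$ commutes with permutations.

Now let $S$ be any connected union of cells of a large order $k$. On each cell $W$ take three nonnegative functions $\psi_a$, indexed by the corners of $W$, which sum to $1$. We require $\psi_a=1$ on the subcell of order $k-2$ at $a$, and $\|\psi_a\|^2\le C(3/5)^k$. Piecewise harmonic functions will do. Extend $\psi_a$ by zero to the cells not containing $a$, order all corners, and let $\tau$ be uniform in $(0,1)$. Give $x\in S$ the first label $a$ such that $\sum_{a'\le a}\psi_{a'}(x)\ge\tau$. This partitions $S$ into \emph{clusters} of size at least $c3^k$. Let $\Pi$ be the average over the permutations preserving each cluster, and let $\Theta$ be the mean of $\Pi$ over $\tau$. The operator $\Theta$ is self-adjoint, and $0\le\Theta\le1$.

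\begin{lemma}\label{lem:smooth}
Let $W^+$ be the union of $W$ and its neighboring cells in $S$. Then
\begin{gather}
\|g-\Theta g\|^2\le C_k\sum_{e\subset S}\|\nabla_eg\|^2,\label{eq:s1}\\
\sum_{e\subset W}\|\nabla_e\Theta g\|^2\le C(3/5)^k\max_{x,y\in W^+}\|\nabla_{xy}g\|^2\le C\sum_{e\subset W^+}\|\nabla_eg\|^2,\label{eq:s2}\\
\sum_{e\subset W}\max_{z\in S\setminus e}\|\partial_z\nabla_e\Theta g\|^2\le C3^{-k}\sum_{e\subset W^+}\|\partial\nabla_eg\|^2 .\label{eq:s3}
\end{gather}
The first two hold in any orthogonal representation, and the third holds for $g\in L^2(\mu)$.
\end{lemma}
\begin{proof}
The averages over the individual clusters are commuting projections. This gives \eqref{eq:s1}.

If $e$ lies in one cluster then $\nabla_e\Pi g=0$. If $e$ joins the clusters $U$ and $U'$, then $\|\nabla_e\Pi g\|^2$ equals the mean of $\|\nabla_{xy}\Pi g\|^2$ over $(x,y)\in U\times U'$. Since $\sum_{U\times U'}\nabla_{xy}$ commutes with $\Pi$, we get
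\begin{equation}\label{eq:cut}
\|\nabla_e\Pi g\|\le\max_{U\times U'}\|\nabla_{xy}g\| .
\end{equation}
The second case has probability at most $C\sum_a|d_e\psi_a|$. With \eqref{eq:mpl} this proves \eqref{eq:s2}.

The norm $\|\partial_z\nabla_e\Pi g\|$ is the same for all $z\notin e$ in one cluster. So its square is at most $C3^{-k}\|\partial\nabla_e\Pi g\|^2$, and \eqref{eq:s3} follows in the same way.
\end{proof}

\subsection{The cell problem}
A \emph{field} is a family $\varphi=(\varphi_e)$ of functions of $\eta$, where $\varphi_e$ changes sign with the orientation of $e$ and does not depend on the two ends of $e$. Put $(\varphi,\psi)_\rho=\sum_eE_\rho[\varphi_e\psi_e]$, with norm $\|\cdot\|_\rho$. We write $\mathbf 1_E$ for the indicator of the edges among the bonds. Let $u_k=u_k(p)$ be the function $p+\Psi$ which attains the minimum in \eqref{eq:Dk}. Its gradient $du_k$ is linear in $p$ and smooth in $\rho$.

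\begin{lemma}\label{lem:D}
$D_k$ and $D'_k$ converge locally uniformly on $(0,1)$, and $c_-\le D_k\le C$. Moreover
\begin{equation}\label{eq:Dprime}
D_k'(\rho)\|p\|^2=\sum_e\sum_zE_\rho\big[\partial_zc^k_e\;d_eu_k(\eta^{z,0})\;d_eu_k(\eta^{z,1})\big],
\end{equation}
and there are $\epsilon_k\to0$ such that for $n\ge k$, summing over the cells $W$ of order $k$,
\begin{equation}\label{eq:glue}
\sum_W\|du_n(p)|_W-du_k(p|_W)\|_\rho^2\le\epsilon_k^2\|p\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The function $x\mapsto E_\rho\partial_xu_k$ has gradient $E_\rho du_k$ and agrees with $p$ at the corners. Jensen's inequality gives $D_k\ge c_-$, and $\Psi=0$ gives $D_k\le C$.

The functions $u_k+\sum_z(1-\eta(z))\partial_zu_k$ and $\sum_z\eta(z)\partial_zu_k-u_k$ are interior. Their gradients are $\sum_z(1-\eta(z))\partial_zd_eu_k$ and $\sum_z\eta(z)\partial_zd_eu_k$. Write $c_i$ and $\zeta_i$ for the values of $c^k_e$ and $d_eu_k$ at $\eta^{z,i}$. The Euler-Lagrange equation gives $\sum_{e,z}E_\rho[c_i\zeta_i(\zeta_1-\zeta_0)]=0$ for $i=0,1$. Also $D_k'\|p\|^2=\sum_{e,z}E_\rho[c_1\zeta_1^2-c_0\zeta_0^2]$, because $u_k$ is a minimizer. Subtracting gives \eqref{eq:Dprime}. In particular $|D_k'|\le C$.

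Use the sum of the correctors of the cells of order $k$ as a competitor on $\G_n$. The rates $c^n$ and $c^k$ differ only on the extreme bonds of these cells, where the competitor has gradient $dp$. By \eqref{eq:harm}, its energy is at most $(D_k+C(3/5)^k)\|p\|^2$. Hence $D_n\le D_k+C(3/5)^k$, and $D_k$ converges, locally uniformly. The same comparison and uniform convexity give \eqref{eq:glue}. Then \eqref{eq:Dprime} and \eqref{eq:glue} show that $D'_k$ is locally uniformly Cauchy.
\end{proof}

\subsection{Decomposition of local fields}
A \emph{local field of order $j$} is a linear map $p\mapsto\varphi(p)$ from harmonic functions on $\G_j$, modulo constants, to fields on $\G_j$, which commutes with the symmetries of $\G_j$. We extend it to $\G_n$ by restricting $p$ to each cell of order $j$. By symmetry and \eqref{eq:glue}, the \emph{effective coefficient}
\[
\bar\varphi(\rho)=\lim_n(\varphi(p),du_n(p))_\rho/\|p\|^2
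\]
exists and is continuous in $\rho$. It differs from the term $n=j$ by at most $\epsilon_j\|\varphi(p)\|_\rho/\|p\|$. For $\varphi=\mathbf 1_Edp$ it equals $1$. For $\varphi=c^jdp$ and for $\varphi=c^jdu_j$ it tends to $D$ as $j\to\infty$.

Call a field $\psi$ \emph{divergence free} if $\sum_e\omega_e\psi_e\equiv0$. This is equivalent to $(\psi,dg)_\rho=0$ for all $g$. Call an interior function on $\Omega_n$ \emph{centered} if its average over the permutations of $V_n^\circ$ is zero.

\begin{proposition}\label{prop:decomp}
Let $\varphi$ be a local field, $\rho\in(0,1)$ and $\epsilon>0$. For all large $n$ and all harmonic $p$ on $\G_n$,
\[
\varphi(p)=\bar\varphi(\rho)\,\mathbf 1_Edp+c^n\,d\Psi+\psi+\rr ,
\]
where $\Psi$ is centered, $\psi$ is divergence free, $\|\rr\|_\rho\le\epsilon\|p\|$, and all three are linear in $p$.
\end{proposition}
\begin{proof}
It suffices to treat $p$ in an orthonormal basis, so let $\|p\|=1$. Let $h_n$ maximize
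\[
J_n(h)=2(\varphi(p),dh)_\rho-(c^ndh,dh)_\rho
\]
over all functions on $\Omega_n$. By symmetry the maximum $m_n$ does not depend on $p$. The field $\varphi(p)-c^ndh_n$ is divergence free. We approximate $h_n$ in three steps.

\emph{Step 1: $dh_n$ is almost local.} Fix $\delta>0$. We have $c^n\ge c^i$ on each cell of order $i\le n$. Conditioning on the outside of each such cell, we find
\[
c_-\sum_W\|dh_n|_W-dh_i(p|_W)\|_\rho^2\le m_i-m_n .
\]
So $m_n$ decreases, and we fix $i$ with $m_i-\lim m_n\le\delta^2$. By Schur's lemma there is a bounded $\gamma$ such that $E_\rho d_{aa'}h_i(p')=\gamma\,d_{aa'}p'$ for all harmonic $p'$ and all corners $a,a'$ of $\G_i$. Put $g=h_n-\gamma p$. Then $dg=\pi+\pi'$, with $\|\pi\|_\rho\le C$ and $\|\pi'\|_\rho\le C\delta$. Here $\pi_e$ depends only on the cell of order $i$ containing $e$. On that cell, $E_\rho\pi$ is the gradient of a function which vanishes at the corners.

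\emph{Step 2: smoothing.} Let $W$ have order $k$ and $x,y\in W^+$. Choose a path from $x$ to $y$ by Lemma \ref{lem:path}, with weights $\|\pi'_e\|_{L^2(\nu_\rho)}$. On the event $\eta(x)=1$, $\eta(y)=0$, expand $d_{xy}g$ along the $2L-1$ exchanges. At each stage, every variable other than $\eta(x)$ and $\eta(y)$ has moved by at most one step. Hence the terms containing $\pi$ are finitely dependent, and their sum has variance at most $C_i\|\pi|_{W^+}\|_\rho^2$. The terms containing $\pi'$ are bounded by the triangle inequality. The mean of $d_{xy}g$ is the sum of $E_\rho d_eg$ along the path, in which the contribution of $\pi$ telescopes. Altogether
\[
E_\rho(d_{xy}g)^2\le C(5/3)^k\|\pi'|_{W^+}\|_\rho^2+C_i\|\pi|_{W^+}\|_\rho^2 .
\]
By \eqref{eq:s2} with $S=V_n$, we can fix $k$ so that $\|d\Theta g\|_\rho\le C\delta$ for all $n$. Then $g_1=g-\Theta g$ satisfies $J_n(\gamma p+g_1)\ge m_n-C\delta^2$, and $E_\rho g_1^2\le C_k$ by \eqref{eq:s1}.

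\emph{Step 3: removing the corners.} We cut off by conditional expectations, as in \cite{GGM}. Let $A_l$ be the union of the three corner cells of order $n-l$. Let $g^l$ be the conditional expectation of $g_1$ given the sites off $A_l$. This is a martingale in $l$, so some $l\in(l_0,2l_0]$ has $E_\rho(g^l-g^{l-1})^2\le C_k/l_0$. Take $n$ much larger than $l_0$, and compare $J_n(\gamma p+g^l)$ with $J_n(\gamma p+g_1)$ bond by bond.

If the support of $e$ and its cell of order $j$ avoid $A_l$, the term does not decrease, by Jensen's inequality. All other bonds lie in $A_{l-1}$. Their terms in $J_n(\gamma p+g_1)$ are at most $CE_\rho\varphi_e^2$. For these bonds $d_eg^l=d_e(g^l-g^{l-1})$, and this vanishes except for a bounded number of them. By \eqref{eq:harm} the total loss is at most $C(3/5)^{l_0}+C_k/l_0$. This is less than $\delta^2$ for large $l_0$.

The function $g^l$ is interior. Let $\bar g$ be its average over the permutations of $V_n^\circ$, and let $\kappa$ be the fraction of $V_n^\circ$ inside $A_l$. Expand in products of the variables $\eta(x)-\rho$. By Cauchy-Schwarz, averaging multiplies the squared norm of the part of $g^l$ of degree $q$ by at most $(1-\kappa)^q$. Hence $E_\rho(\partial_x\bar g)^2\le C_k/(\kappa|V_n^\circ|)\to0$ as $n\to\infty$. Only boundedly many bonds have $d_e\bar g\ne0$. So $\Psi=g^l-\bar g$ is centered, and uniform concavity gives $\|dh_n-d(\gamma p+\Psi)\|_\rho\le C\delta$ for large $n$.

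We have shown that $\varphi(p)=\gamma c^ndp+c^nd\Psi+\psi+\rr$ with $\|\rr\|_\rho\le C\delta$. Pairing with $du_n$ gives $|\gamma D-\bar\varphi|\le C\delta$ for large $n$. The same holds for the field $\mathbf 1_Edp$. Subtract $\bar\varphi$ times its decomposition from that of $\varphi$.
\end{proof}

For $P\in\F$ and a local field $\varphi$ of order $j$, we write $\varphi[P]$ for the field on $\G_N$ which equals $\varphi(p_W)$ on each cell $W$ of order $j$. Here $p_W$ is the harmonic function agreeing with $P$ at the corners of $W$. In the same way we define $\psi[P]$, $\rr[P]$ and $\Psi[P]=\sum_W\Psi(p_W)$, using cells of order $n$. By Cauchy-Schwarz,
\begin{equation}\label{eq:Psi}
|\Psi[P]|\le C_n\big(3^N\E(P)/\sigma_N\big)^{1/2}.
\end{equation}

\section{Equilibrium fluctuations}\label{sec:eq}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
For a stationary reversible chain with generator $\mathcal L$, the Kipnis-Varadhan inequality \cite[Appendix 1, \S6]{KL} states that
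\begin{equation}\label{eq:KV}
\mathbb E\sup_{t\le T}\Big(\int_0^tg(\eta_s)\,ds\Big)^2\le CT\sup_h\big\{2E[gh]+E[h\mathcal Lh]\big\}.
\end{equation}
Fix $F\in\mathcal S_b$ and $\epsilon>0$. Apply Proposition \ref{prop:decomp} to $c^jdp$ with $j$ large, and put $U=F-\Psi[F]$. Using \eqref{eq:harm} on the extreme bonds and the convergence of harmonic interpolants, we obtain
\begin{equation}\label{eq:FD}
c\,dU=D\,\mathbf 1_EdF+\psi+\rr,\qquad\limsup_N\sigma_N\|\rr\|_\rho^2\le C\epsilon^2,
\end{equation}
where $\psi$ is divergence free and $D=D(\rho)$. By \eqref{eq:Psi}, $|V_N|^{-1/2}\Psi[F]\to0$ uniformly.

Let $\bar\eta$ be the piecewise harmonic extension of $\eta-\rho$ to $K$. By \eqref{eq:FD} and integration by parts, the generator applied to $U$ equals
\[
-3^N\int\bar\eta\,\mathsf AF\,dm-3^N\sum_a\delta_N(a)\bar\eta(a)+5^N\sum_e\omega_e\rr_e,
\qquad\delta_N=D\,\partial^\perp F+\beta_N\lambda_\Sigma F .
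\]
Divide by $|V_N|^{1/2}$. The first term becomes $-\frac23\Y^N(\mathsf AF)$, up to an error which vanishes in $L^2(\nu_\rho)$. For the second term, the right-hand side of \eqref{eq:KV} is at most $C\sum_a\delta_N(a)^2/\beta_N$. This is $O(1/\beta_N)$ if $b<5/3$, zero if $b=5/3$, and $O(\beta_N)$ if $b>5/3$. For the third term it is at most $C\sigma_N\|\rr\|_\rho^2$.

Pairing \eqref{eq:FD} with $dU$ gives $\sigma_N(c\,dU,dU)_\rho=D\E(F)+O(\epsilon)+o(1)$. The bulk part of the bracket of the Dynkin martingale of $|V_N|^{-1/2}U$ is the time integral of a sum of finitely dependent terms. Its variance vanishes, because $\Gamma(F)$ has no atoms. The boundary part vanishes unless $b=5/3$, in which case it converges by \eqref{eq:KV}. So the bracket is $(\frac43\chi(\rho)\E_b(F)+O(\epsilon))t+o(1)$ in probability. The jumps tend to zero uniformly.

Let $\epsilon\to0$ slowly with $N$. By the martingale central limit theorem, $\Y^N_t(F)-\Y^N_0(F)+\frac23\int_0^t\Y^N_s(\mathsf AF)ds$ converges to a Brownian motion with the stated variance, independent of the limit of $\Y^N_0$. By linearity this holds jointly for finitely many $F$. The integral is tight by stationarity, so $\Y^N(F)$ is tight with continuous limit points. Since $\mathcal S_b$ is nuclear, this implies tightness of $\Y^N$ \cite{Mi}. Taking for $F$ the eigenfunctions of $\mathsf A$ identifies the limit.
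\end{proof}

\section{Energy estimates out of equilibrium}\label{sec:energy}

From now on the hypotheses of Theorem \ref{thm:noneq} hold. Let $f_s$ be the probability mass function of $\eta_s$, and $\mathbf E_s$ the expectation under $f_s$. Fix $t\le T$ and a function $G$ with $|G|\le1$. Put
\[
u_s(\eta)=\mathbb E\Big[\sum_xG(x)\eta_t(x)\,\Big|\,\eta_s=\eta\Big],\qquad v_s(x)=\partial_xu_s .
\]

\subsection{Maximum principles and entropy}

\begin{lemma}\label{lem:max}
We have $|v_s(x)|\le1$ and $\alpha^{-1}\le f_s(\eta^{x,1})/f_s(\eta^{x,0})\le\alpha$, where $\alpha$ depends only on $\varrho$ and $\bar\rho$.
\end{lemma}
\begin{proof}
Write $|\eta|$ for the number of particles. The first claim says that $|\eta|\pm u$ are increasing. The second says that $\alpha^{|\eta|}f$ and $-\alpha^{-|\eta|}f$ are increasing. The bulk semigroup is symmetric, attractive, and commutes with multiplication by functions of $|\eta|$. So it preserves both properties.

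The semigroup of $L_a$ commutes with $\partial_x$ for $x\ne a$, and multiplies $\partial_au$ by a number in $[0,1]$. Its adjoint preserves the second property at $x\neq a$ by positivity. At $a$ it moves the conditional occupation probability towards $\bar\rho(a)$. Trotter's formula concludes the proof.
\end{proof}

For a family $g=(g_i(s,\eta))$ indexed by bonds or by sites, put
\[
\|g\|_N^2=\sigma_N\int_0^t\sum_i\mathbf E_s|g_i|^2\,ds,\qquad
\langle g,g'\rangle_N=\frac{\sigma_N}2\int_0^t\sum_e\mathbf E_s[\omega_e^2g_eg'_e]\,ds .
\]
Given a radius $\ell$, let $g^*_x(\eta)$ be the maximum of $|g_i(\eta')|$ over the indices $i$ within distance $\ell$ of $x$, and over the $\eta'$ which agree with $\eta$ outside that ball. By Lemma \ref{lem:max}, $\|g^*\|_N\le C_\ell\|g\|_N$. The radius will always be independent of $N$.

Define $\theta_e=2\,(f_s(\eta^e)-f_s(\eta))/(f_s(\eta^e)+f_s(\eta))$. If $g$ is odd under the exchange at $e$, then
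\begin{equation}\label{eq:odd}
\mathbf E_s[g]=-\tfrac12\mathbf E_s[\theta_eg].
\end{equation}
If $\mu$ is the average of $f_s$ over the permutations of a bounded set near $x$, then
\begin{equation}\label{eq:sym}
|\mu(\eta)/f_s(\eta)-1|\le C_\ell\,\theta^*_x(\eta).
\end{equation}

Let $\bar\Lambda$ be the harmonic function with boundary values $\logit\bar\rho$, where $\logit q=\log\frac q{1-q}$. Let $\mathcal H_s$ be the entropy of $f_s$ relative to the product measure whose density has logit $\bar\Lambda$. Let $q_a$ be the probability under $f_s$ that $a$ is occupied, given all other sites. Put $\mathsf j_a(q)=\lambda_\Sigma(a)(q-\bar\rho(a))(\logit q-\logit\bar\rho(a))$; this is convex and at least $c(q-\bar\rho(a))^2$. Differentiating $\mathcal H_s$ and using $(x-y)\log(x/y)\ge2(x-y)^2/(x+y)$, we get
\begin{equation}\label{eq:ent}
3^{-N}(\mathcal H_t-\mathcal H_0)+\langle c\,\omega\theta,\omega\theta\rangle_N+\beta_N\int_0^t\sum_a\mathbf E_s\mathsf j_a(q_a)\,ds\le\langle c\,d\bar\Lambda,\omega\theta\rangle_N .
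\end{equation}
So $\|\theta\|_N$ and the boundary term are bounded. If $b\le1$ we add the three functions $q_a-\bar\rho(a)$ to the family $\theta$. Its norm stays bounded, since then $\beta_N\ge\sigma_N$.

\subsection{Quadratic functionals}
Let $F\in H^1(0,t;\F_b)$ with $|F|\le1$ and $\int_0^t\E(F_s)ds\le A$. Put $\tilde u=u-F$, $\tilde v=\partial\tilde u=v-F$, and
\[
Z_N=1+\|\partial\nabla u\|_N^2+\beta_N\int_0^t\sum_a\mathbf E_s[v(a)^2]\,ds .
\]
Here $\partial\nabla_eu$ is a vector in $\ell^2(V_N)$. Its components at the ends of $e$ are $\pm d_eu$, so $\|du\|_N^2\le Z_N$.

Let $Q(\eta;g)$ be a nonnegative quadratic form in $g$ for each $\eta$. We say that $Q$ is \emph{attached to} a set $S$ if it is a form in the function $g(\,\cdot\,,\eta|_{S^c})$ on $\{0,1\}^S$, vanishes on constants, and has coefficients depending only on $\eta|_S$. The backward equation for $u$ gives
\begin{equation}\label{eq:dQ}
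3^{-N}\frac d{ds}\mathbf E_sQ(\tilde u)=\sigma_N\sum_e\mathbf E_sT_e+\beta_N\sum_a\mathbf E_sT_a-2\cdot3^{-N}\mathbf E_sQ(\tilde u,\partial_sF),
\end{equation}
where
\[
T_e=c_e\nabla_eQ(\tilde u)-2Q(\tilde u,c_e\nabla_eu),\qquad T_a=L_aQ(\tilde u)-2Q(\tilde u,L_au).
\]
If the support of $e$ misses $S$, then $T_e=c_eQ(\nabla_eu)\ge0$. In the same way $T_a\ge0$ if $a\notin S$. For $Q(\tilde u)=\tilde v(a)^2$ we have $T_a=2\lambda_\Sigma(a)v(a)\tilde v(a)$.

Put $\mathsf g=(du)^*+(dF)^*$. Since $d_eu=v(y)(\eta^e)-v(x)(\eta)$, we have $\mathsf g\le C\tilde v^*+o(1)$. We call \emph{errors} the terms bounded by $C_\ell\,\mathbf E_s[\theta^*(\tilde v^*+o(1))\mathsf g]$. Summed and integrated as in \eqref{eq:dQ}, they contribute at most
\begin{equation}\label{eq:err}
C_{\ell,A}\big(\|\theta^*\tilde v^*\|_N+o(1)\big)Z_N^{1/2}.
\end{equation}
By \eqref{eq:sym}, in the expectation of a quantity of size $\tilde v^*\mathsf g$ or $\mathsf g^2$ we may symmetrize $f_s$ over a bounded set, at the cost of an error.

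Partition $V_N$ into sets $S$ of bounded diameter. Give each $S$ a self-adjoint average of permutations $\Theta_S$. For $x\in S$ put $v'(x)=\partial_x\Theta_S\tilde u$ and $v''(x)=\partial_x\Theta_S^2\tilde u$, and let $Q^1=\sum_xv'(x)^2$. Let $S(e)$ be the union of the parts which meet the support of $e$. We claim that for $Q^1$, up to errors,
\begin{equation}\label{eq:T1}
\mathbf E_sT_e=\mathbf E_s\sum_{x\in S(e)}(\nabla_ev'')(x)\,\partial_x(c_e\nabla_eu)+\mathbf E_s\sum_{x\notin S(e)}c_e(\nabla_ev'(x))^2 .
\end{equation}
Indeed, $c_e\nabla_e\sum_{S(e)}v'(x)^2$ is odd and of size $\tilde v^*\mathsf g$, so it gives an error by \eqref{eq:odd}. In the other part of $T_e$, symmetrize $f_s$ over each $S$ in order to move $\Theta_S$ onto $v'$. This leaves $-2\sum_{S(e)}v''(x)\partial_x(c_e\nabla_eu)$. The vector $\partial(c_e\nabla_eu)$ is odd under $e$. So the even part of $v''$ gives an error, by \eqref{eq:odd} again, and the odd part $-\frac12\nabla_ev''$ gives \eqref{eq:T1}.

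Take first the partition into singletons, and $F$ independent of time. The first sum in \eqref{eq:T1} is then $O(\mathsf g^2)$. With all norms taken over a time interval $[0,t']\subset[0,t]$, we get
\begin{multline}\label{eq:crude}
3^{-N}\mathbf E_0|\tilde v|^2+c\|\partial\nabla u\|_N^2+2\beta_N\int_0^{t'}\sum_a\lambda_\Sigma(a)\mathbf E_s[v(a)\tilde v(a)]ds\\
\le3^{-N}\mathbf E_{t'}|\tilde v|^2+C\big(\|du\|_N^2+\|dF\|_N^2+\|\theta\|_N^2\big).
\end{multline}
For $F=0$ this gives $Z_N\le C(1+\|du\|_N^2)$. The constant is not small, and we need a better functional to control $du$.

\subsection{The energy inequality}

\begin{proposition}\label{prop:energy}
For every $\delta>0$ there are $\ell$ and $C_\delta$, which depend on $F$ only through $A$, such that
\begin{multline*}
\sigma_N\int_0^t\sum_e\mathbf E_s[c_e\,d_eu\,d_e\tilde u]\,ds+\beta_N\int_0^t\sum_a\lambda_\Sigma(a)\mathbf E_s[v(a)\tilde v(a)]\,ds\\
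\le3^{-N}\int_0^t\mathbf E_s[\tilde v\cdot\partial_sF]\,ds+C_\delta3^{-N}\sum_x(G-F_t)(x)^2+C_\delta\|\theta^*\tilde v^*\|_N^2+(\delta+o(1))Z_N .
\end{multline*}
For $F=0$ the estimate is uniform in $t$ and $G$.
\end{proposition}
\begin{proof}
By \eqref{eq:err} and Young's inequality, errors are absorbed in the last two terms, and we omit them. The scales chosen below may depend on $N$, but they range over a finite set determined by $\delta$ and $A$.

\emph{Step 1: no energy concentrates at the reservoirs.} We claim that for all $\ell_0$ and $\delta'>0$, the part of $\|du\|_N^2$ within distance $\ell_0$ of $a\in V_0$ is at most $(\delta'+o(1))Z_N$.

Let $W_n$ be the cell of order $n$ at $a$. Let $U=\{\psi_a>\tau\}$, with $\psi_a$ the function of \S\ref{sec:cell} on $W_n$ and $\tau$ uniform in $(0,1)$. If $b>1$, let $\Pi$ be the average over the permutations of $U$, and let $\mu$ be $f_s$ symmetrized over $W_{n+1}$. If $b\le1$, let $\Pi$ integrate $\eta|_U$ against $\nu_{\bar\rho(a)}$, and let $\mu$ be $f_s$ with $\eta|_{W_{n+1}}$ resampled from $\nu_{\bar\rho(a)}$. In the second case \eqref{eq:sym} still holds, by our enlargement of $\theta$. We then add $v^*$ to $\mathsf g$ near $a$. This is allowed, because $F(a)=0$ and $\beta_N\ge\sigma_N$.

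Apply \eqref{eq:dQ}, with $u$ in place of $\tilde u$, to $Q=\Pi(u^2)-(\Pi u)^2$. This form is attached to $U$ and is $O(\mathsf g^2)$. If $b\le1$, then $T_a\ge0$, because $L_aQ=0$ and $L_a$ is reversible for $\nu_{\bar\rho(a)}$. If $b>1$, then $|T_a|\le C\mathsf g(\mathsf g+v^*)$, which contributes $O(b^{-N/2})Z_N$. If the support of $e$ meets $U$, then \eqref{eq:odd} and \eqref{eq:sym} give
\[
\mathbf E_sT_e=\mu[c_e\,\nabla_eu\,\nabla_e(u-\Pi u)].
\]
For $e\subset U$ we have $\nabla_e\Pi u=0$. For $e$ disjoint from $U$, $\|\nabla_e\Pi u\|\le\|\nabla_eu\|$ in $L^2(\mu)$. With probability $|d_e\psi_a|$ the bond has exactly one end $y$ outside $U$, and then
\[
\|\nabla_e\Pi u\|^2\le C(5/3)^n\sum_{e'\subset W_{n+1}}\|\nabla_{e'}u\|^2+C\mathbf 1_{\{b\le1\}}\|v(a)\|^2 .
\]
For $b>1$ this follows from \eqref{eq:cut} and \eqref{eq:mpl}. For $b\le1$ it follows from $d_e\Pi u=\pm\Pi v(y)$ and \eqref{eq:mpl}.

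Average over $\tau$ and integrate in time. Since $Q$ is bounded, the left-hand side of \eqref{eq:dQ} contributes $o(1)$. Let $X_n$ be the part of $\|du\|_N^2$ in $W_{n+1}\setminus W_{n-3}$. We find that the part in $W_{n-3}$ is at most $C(X_nZ_N)^{1/2}+o(Z_N)$, with $C$ independent of $n$. Since $\sum_nX_n\le CZ_N$, a suitable $n$ in a bounded range proves the claim.

\emph{Step 2: the functional.} Let $\ell_1\ge R$ and $k\ll n$. Discard the cells of order $k$ which contain a point of $V_0$ or of $V_{N-n}\setminus V_{N-n-1}$. Call \emph{blocks} the connected components of the union of the remaining cells of order $k$. Each cell of order $n$ has exactly one corner in $V_{N-n-1}$, so each block lies in at most two cells of order $n$. Partition $V_N$ into the blocks and singletons. On a block $S$ let $\Theta=\Theta_S$ be the operator of Lemma \ref{lem:smooth}.

A bond is \emph{inner} if it lies in a remaining cell and its support lies in the block. Otherwise it is \emph{cut}. The supports of at most $C_k$ cut bonds meet a given block, whatever the value of $n$.

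We use $Q=Q^1+\sum_SQ^2_S$. If $\eta$ has $i$ particles in the block $S$, then
\[
Q_S^2(\eta;g)=\binom{|S|}i^{-1}\sum_{\zeta\in\{0,1\}^S}w(|\zeta|-i)\,\big(g\,(1-\Theta^2)g\big)(\zeta,\eta|_{S^c}),
\]
where $w(0)=2$, $w(\pm1)=1$, and $w=0$ elsewhere. This form is nonnegative and attached to $S$, and $Q^2_S(\tilde u)=O(\mathsf g^2)$.

Let $\mu$ be $f_s$ symmetrized over $S$. Given $\eta|_{S^c}$, it assigns the same weight $\mu_i$ to all configurations with $i$ particles. Let $\mu'$ be the measure with weights $\mu_{i-1}+2\mu_i+\mu_{i+1}$. Then $\mathbf E_sQ^2_S(g)=\mu'[g(1-\Theta^2)g]$, and $\mu'\le C\mu$ by Lemma \ref{lem:max}. If $e\subset S$ and $g$ does not depend on the ends of $e$, then $\mu'[\omega_e^2g]=2\mu[g]$.

When the support of $e$ meets $S$, the term $\mathbf E_s[c_e\nabla_eQ^2_S]$ is an error. So $Q^2_S$ contributes $-2\mu'[(1-\Theta^2)\tilde u\;c_e\nabla_eu]$ to $\mathbf E_sT_e$. For an inner bond this equals $2\mu[c_e\,d_eu\,d_e(1-\Theta^2)\tilde u]$. In \eqref{eq:T1}, the two ends of $e$ contribute $2\mu[c_e\,d_eu\,d_e\Theta^2\tilde u]$. Adding these, we get for every inner bond
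\begin{equation}\label{eq:main}
\mathbf E_sT_e\ge2\,\mathbf E_s[c_e\,d_eu\,d_e\tilde u]+\sum_{z\in S\setminus e}\mu\big[\partial_z\nabla_e\Theta^2u\;\partial_z(c_e\nabla_eu)\big].
\end{equation}

\emph{Step 3: the remainders.} Let $Z^{\rm far}$ be the part of $\|\partial\nabla u\|_N^2$ coming from the pairs $(z,e)$ whose distance lies in $(\ell_1,2^{n+1}]$. Let $Z^{\rm cut}$ be the part coming from cut bonds $e$ and sites $z\in S(e)$.

In the last sum of \eqref{eq:main}, the sites within distance $\ell_1$ of $e$ contribute at most $C_{\ell_1}3^{-k/2}Z_N$ in total, by \eqref{eq:s3} and \eqref{eq:s2}. The other sites contribute at most $C(Z^{\rm far}Z_N)^{1/2}$, by \eqref{eq:s2} applied to $\partial u$.

For a cut bond, write $\nabla_ev''=\nabla_e\tilde v+\nabla_e(v''-\tilde v)$ in \eqref{eq:T1}. On each block, estimate $v''-\tilde v$ and $(1-\Theta^2)\tilde u$ by \eqref{eq:s1}. It follows that the cut bonds contribute at least $-C_{k,A}(Z^{\rm cut}Z_N)^{1/2}$. Their share of the first term in the proposition obeys the same bound in absolute value. The total remainder is therefore at most
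\[
C(Z^{\rm far}Z_N)^{1/2}+C_{\ell_1}3^{-k/2}Z_N+C_{k,A}(Z^{\rm cut}Z_N)^{1/2}.
\]

Given $\ell_1$, choose $k$ to make the second term less than $\delta Z_N/4$. The cut bonds near $V_{N-n}\setminus V_{N-n-1}$ form disjoint sets for different large $n$. So their share of $Z^{\rm cut}/Z_N$ is as small as we wish for some $n\le n(\ell_1)$. The share of the cut bonds near $V_0$ is at most $C_n$ times their share of $\|du\|_N^2/Z_N$, which is small by Step 1. This bounds the third term by $\delta Z_N/4$.

Now repeat these choices, with $\ell_1$ replaced by $2^{n(\ell_1)+1}$, a total of $C/\delta^2$ times. The resulting quantities $Z^{\rm far}$ have sum at most $Z_N$. For one of them the first term is less than $\delta Z_N/4$.

Finally, integrate \eqref{eq:dQ}. The points of $V_0$ are singletons, which gives the boundary term. We have $Q\ge0$ at time $0$, and $Q\le C_\delta\sum_x(G-F_t)(x)^2$ at time $t$. The difference between $Q(\tilde u,\partial_sF)$ and $\tilde v\cdot\partial_sF$ is at most $C_\delta\sum_x(\mathsf g_x\|\partial_sF\|_\infty+(d\partial_sF)^*_x)$, which contributes $o(Z_N)$.
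\end{proof}

\begin{corollary}\label{cor:var}
$Z_N\le C$ and $\Var\sum_xG(x)\eta_t(x)\le C3^N$, uniformly in $N$, in $t\le T$ and in $|G|\le1$.
\end{corollary}
\begin{proof}
Take $F=0$ and $\delta$ small, and use \eqref{eq:crude}. The variance is the sum of $\Var u_0$ and the mean bracket of the martingale $u_s(\eta_s)$. The first is at most $|V_N|$ by the Efron-Stein inequality, and the second is at most $C3^NZ_N$.
\end{proof}

\section{Hydrodynamic limit and entropy production}\label{sec:hyd}

\subsection{Local equilibrium}
By \eqref{eq:odd}, $\int_0^T\E_N(\rho^N_s)ds\le C$, and the pairings of $\rho^N_s$ with functions in $\F_b$ are equicontinuous in $s$. So along a subsequence, $\rho^N_s\to\rho_s$ weakly for every $s$, and the harmonic interpolants converge weakly in $L^2(0,T;\F)$. By the compact embedding, $\max_x|\rho^N_s-\rho_s|\to0$ in $L^2(ds)$. By Lemma \ref{lem:max}, $\rho$ stays in a compact subset of $(0,1)$.

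\begin{lemma}\label{lem:le}
\begin{enumerate}
\item If $x$ and $y$ lie in equal or adjacent $M$-cells, then for every $g$
\[
\Big(\sum_\eta|\nabla_{xy}f_s|\Big)^2+\mathbf E_s\big[(|\nabla_{xy}g|\wedge1)^2\big]\le C(3/5)^M\sigma_N\sum_e\mathbf E_s[\theta_e^2+(\nabla_eg)^2].
\]
\item Let $\xi=\xi^N_s(\eta)$ be uniformly bounded, with $\|\nabla\xi\|_N\le C$. For fixed $\ell$,
\[
\sup_{x,g}\big|\mathbf E_s[\xi g]-\mathbf E_s[\xi]\,E_{\rho_s(x)}[g]\big|\to0\quad\text{in }L^1(ds),
\]
where $g$ runs over the functions of the ball of radius $\ell$ around $x$ with $|g|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\eta_i$ be the configuration after $i$ of the exchanges along a path. An exchange at $e$ changes the function $\eta\mapsto\sqrt{f_s(\eta_i)}$ by at most $C(\mathbf E_s\theta_e^2)^{1/2}$ in $\ell^2$. It increases the $\ell^2$ norm of $\sqrt{f_s(\eta_i)}\,(|g(\eta_i)-g(\eta)|\wedge1)$ by at most this amount plus $(\mathbf E_s(\nabla_eg)^2)^{1/2}$. Now use Lemma \ref{lem:path}.

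(2) We may take $g=\eta(x_1)\cdots\eta(x_q)$ with distinct sites. Exchange each $x_i$ with a random site of an $M$-cell containing $x$. By (1), this replaces $g$ with the $q$-th power of the empirical density of the cell, at a cost $C(3/5)^{M/2}+o(1)$ in $L^1(ds)$. This density has vanishing variance, by Corollary \ref{cor:var}. Let $M\to\infty$.
\end{proof}

We shall apply this to \emph{tilts}. Given $s_0$ and $\xi_{s_0}:\Omega_N\to[0,1]$, put $\xi_s(\eta)=\mathbb E[\xi_{s_0}(\eta_{s_0})\,|\,\eta_s=\eta]$ for $s\ge s_0$. Then $\xi_sf_s$ solves the forward equation, and $\frac d{ds}\mathbf E_s\xi^2\le-5^N\sum_e\mathbf E_s[c_e(\nabla_e\xi)^2]$. Hence, on $[s_0,t]$,
\begin{equation}\label{eq:tilt}
\|\nabla\xi\|_N^2\le C3^{-N}.
\end{equation}

\subsection{Asymptotically harmonic families}
Local fields may now depend continuously on the density. In $\varphi[P]$ we evaluate them at $\rho_s(x_W)$, where $x_W$ is a corner of $W$. In particular we write $\Xi_j[P]=(du_j)[P]$.

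We say that $g=g^N$ is \emph{asymptotically harmonic} if $\|g\|_N\le C$ and
\begin{equation}\label{eq:ah}
\langle c\,d\Psi[P]+\psi[P],g\rangle_N\to0 .
\end{equation}
Here $\Psi$ and $\psi$ are any linear maps as in Proposition \ref{prop:decomp}. The pairing is restricted to an arbitrary time interval, and to an arbitrary $M$-cell on which $P$ is harmonic.

\begin{lemma}\label{lem:transfer}
Let $g$ be asymptotically harmonic, $\varphi$ a local field and $P\in L^2(0,t;\F)$. Let $H_s(x)$ be bounded, and continuous in $x$ for a.e.\ $s$. Then
\[
\langle H\varphi[P],g\rangle_N-\langle H\bar\varphi(\rho)\mathbf 1_EdP,g\rangle_N\to0 .
\]
\end{lemma}
\begin{proof}
Both terms are bounded by $C\|P\|_{L^2(0,t;\F)}$. So we may assume that $P$ is piecewise harmonic in space and piecewise constant in time. A decomposition from Proposition \ref{prop:decomp} remains valid, with $2\epsilon$ in place of $\epsilon$, for all densities in an open interval. Finitely many such intervals cover the range of $\rho$.

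Take $M$ large. Outside a set of times of small measure, $H_s$ is almost constant on each $M$-cell, and $\rho_s$ maps each $M$-cell into one of the intervals. Use the corresponding decomposition there. By Lemma \ref{lem:le}, $\|\rr[P]\|_N\le C\epsilon+o(1)$. The integrand in \eqref{eq:ah} tends to zero weakly in $L^2(ds)$, so it may be multiplied by any bounded measurable function of time. The claim follows.
\end{proof}

By \eqref{eq:harm}, the fields $c\,dP$ and $c\,\Xi_j[P]$ are within $C(3/5)^{j/2}+o(1)$ of $(c^jdp)[P]$ and $(c^jdu_j)[P]$ in the norm $\|\cdot\|_N$. So Lemma \ref{lem:transfer} applies to them with coefficient $D$, in the second case up to an error which vanishes as $j\to\infty$.

\subsection{Identification of the limit}

\begin{proposition}\label{prop:hyd}
$\rho$ is the unique weak solution of \eqref{eq:hyd}, and $\E(\rho_s)$ is bounded for $s$ away from $0$. With $\Lambda=\logit\rho$,
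\begin{equation}\label{eq:strongtheta}
\lim_j\limsup_N\|\theta-\omega\,\Xi_j[\Lambda]\|_N=0 .
\end{equation}
If $b\le1$, the three boundary members of $\theta$ tend to zero in norm.
\end{proposition}
\begin{proof}
The family $\omega\theta$ is asymptotically harmonic. Indeed, by \eqref{eq:odd} its pairing with $\psi[P]$ is zero. Its pairing with $c\,d\Psi[P]$ is an increment of $-3^{-N}\mathbf E_s\Psi[P]$, which vanishes by \eqref{eq:Psi}. Since $\frac12\mathbf E_s[\omega_e\theta_e]=d_e\rho^N_s$, Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:current}
\langle c\,dP,\omega\theta\rangle_N\to\int_0^t\E(P_s,\Phi(\rho_s))\,ds .
\end{equation}
The left-hand side equals $-\sigma_N\int_0^t\mathbf E_s\sum_ec_e\nabla_eP\,ds$. So the equation for $\rho^N$ passes to the limit and gives \eqref{eq:hyd}. For $b<5/3$ the boundary values follow from \eqref{eq:ent}. Continuity in $L^2(m)$ follows from $\partial_s\rho\in L^2(0,T;\F_b')$.

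Let $\rho'$ be another solution. Test the difference of the equations with $(\rho-\rho')/\epsilon$, truncated at $\pm1$. The boundary term has the good sign. Since $D$ is Lipschitz and bounded below, Young's inequality shows that the energy term is at least $-C\epsilon\,\E(\rho'_s)$. Letting $\epsilon\to0$, we see that $\|\rho_s-\rho'_s\|_{L^1}$ does not increase. This proves uniqueness, and hence convergence of the whole sequence.

For a.e.\ $s_0$ we have $\rho_{s_0}\in\F$, with the right boundary values if $b<5/3$. Run the implicit Euler scheme from $\rho_{s_0}$, and test each step with the increment of $\Phi(\rho)$. The functional
\[
\tfrac12\E(\Phi(\rho))+\Rob\sum_a\lambda_\Sigma(a)\int_{\bar\rho(a)}^{\rho(a)}(q-\bar\rho(a))D(q)\,dq
\]
is convex in $\Phi(\rho)$, so it decreases along the scheme. The limit of the scheme is a solution of bounded energy, and it equals $\rho$ by uniqueness.

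Let $\mathcal H(\rho_s)$ be the integral over $K$ of the relative entropy between the Bernoulli laws with logits $\Lambda_s$ and $\bar\Lambda$. Testing \eqref{eq:hyd} with $\Lambda-\bar\Lambda$ gives
\[
\tfrac32\big(\mathcal H(\rho_t)-\mathcal H(\varrho)\big)+I+\Rob\int_0^t\sum_a\mathsf j_a(\rho_s(a))ds=\int_0^t\E(\bar\Lambda,\Phi(\rho_s))ds,
\]
where $I=\int_0^t\!\int\chi(\rho)D(\rho)\,d\Gamma(\Lambda)\,ds$. We have $3^{-N}\mathcal H_0\to\frac32\mathcal H(\varrho)$. Superadditivity and convexity give $\liminf3^{-N}\mathcal H_t\ge\frac32\mathcal H(\rho_t)$. Compare with \eqref{eq:ent}, using \eqref{eq:current} and Jensen's inequality for $\mathsf j_a$. We obtain
\[
\limsup_N\Big\{\langle c\,\omega\theta,\omega\theta\rangle_N+\mathbf 1_{\{b<5/3\}}\beta_N\int_0^t\sum_a\mathbf E_s\mathsf j_a(q_a)ds\Big\}\le I .
\]
As $N\to\infty$ and then $j\to\infty$, $\langle c\,\Xi_j[\Lambda],\omega\theta\rangle_N\to I$ by Lemma \ref{lem:transfer}, and $\langle c\,\Xi_j[\Lambda],\Xi_j[\Lambda]\rangle_N\to I$ by Lemma \ref{lem:le}. Expanding the square proves the remaining claims.
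\end{proof}

\section{Non-equilibrium fluctuations}\label{sec:clt}

In this section $G\in C(K)$ and $|G|\le1$.

\subsection{Identification of the linearized equation}
Solutions of \eqref{eq:lin} are unique. To see this, work on $[s_0,t]$ with $s_0>0$, where $\E(\rho_s)$ is bounded, and test with $F$. We have
\[
\E(F,D(\rho)F)\ge c_-\E(F)-C\|F\|_\infty\E(F)^{1/2},\qquad\|F\|_\infty^2\le\epsilon\,\E(F)+C_\epsilon\|F\|_{L^2}^2,
\]
and Gronwall's lemma applies. The argument allows $\lambda_\Sigma(a)$ to be replaced by any bounded function of time.

\begin{proposition}\label{prop:weak}
Equation \eqref{eq:lin} has a solution $F$ with $|F|\le1$, and
\begin{equation}\label{eq:vF}
\max_x\mathbf E_s|v_s(x)-F_s(x)|\to0\quad\text{in }L^1(ds).
\end{equation}
For every local field $\varphi$ and every $P\in L^2(0,t;\F)$,
\begin{equation}\label{eq:weak}
\sigma_N\int_0^t\sum_e\mathbf E_s\big[\varphi_e[P]\,d_eu\big]ds\to\int_0^t\!\!\int\bar\varphi(\rho)\,d\Gamma(P,F)\,ds .
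\end{equation}
\end{proposition}
\begin{proof}
Fix a sequence of tilts $\xi$ on $[s_0,t]$, and take all time integrals over this interval. By \eqref{eq:tilt}, the gradient of $\xi$ is negligible whenever we use \eqref{eq:odd} or \eqref{eq:sym}.

\emph{Step 1: $\xi\,du$ is asymptotically harmonic.} Let $W$ be a cell of order $n$. Under a measure invariant by permutations of $W$, the function $\sum_{e\subset W}\omega_e\psi_e\nabla_eu$ has the same mean as $-2u\sum_{e\subset W}\omega_e\psi_e=0$.

For $\Psi_W=\Psi(p_W)$, let $\Pi$ be the average over the permutations of the interior of $W$, and put $X_W=\Pi(\Psi_Wu)$. Since $\Psi_W$ is centered, $|X_W|\le C\|p_W\|(du)^*$. We have
\[
\frac d{ds}\mathbf E_s[\xi X_W]=5^N\sum_e\mathbf E_s\big[\xi\big(c_e\nabla_eX_W-\Pi(\Psi_Wc_e\nabla_eu)\big)\big],
\]
and only bonds near $W$ contribute. If $\xi f_s$ is symmetrized near $W$, the summand becomes the mean of $\frac12c_e\nabla_e\Psi_W\nabla_eu$.

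In both computations, the total cost of symmetrizing is at most $C\max_W\|p_W\|\,(\|\theta\|_N+\|\nabla\xi\|_N)\|du\|_N$, which tends to zero. Since $3^{-N}\sum_WX_W\to0$, this proves \eqref{eq:ah}.

\emph{Step 2: two replacements.} Consider an expression $\sigma_N\int\sum_e\mathbf E_s[\xi\,\eta(z)\,\varphi_e\,d_eu(\eta^{z,1})]ds$. Here $z$ is a site near $e$, and $\varphi_e$ is a local function which does not depend on $\eta(z)$ and is bounded by $C(dP)^*$ for some $P\in L^2(0,t;\F)$. We claim:
\begin{itemize}
\item[(a)] $\eta(z)$ may be replaced by $\rho_s(z)$ in such an expression.
\end{itemize}
By Lemma \ref{lem:le}, $\rho_s(z)$ may be replaced by the mean of $\eta(y)$ over a cell of order $n$ containing $z$, at a cost $C3^{-n/2}+o(1)$. The factor $\eta(z)-\eta(y)$ is odd under the exchange of $y$ and $z$. Symmetrize as in Step 1. For all but boundedly many $y$, what remains is bounded by $|\varphi_e\,\partial_yd_eu(\eta^{z,1})|$. After averaging over $y$, the total is at most $C3^{-n/2}Z_N^{1/2}$. Let $n\to\infty$.

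Next let $U$ be the set of sites of an $M$-cell, and put $\bar v_U=|U|^{-1}\sum_{z\in U}(1-\eta(z))v(z)$. If $x$ and $z$ are both empty, then $v(z)-v(x)=d_{xz}u$. So Lemmas \ref{lem:max} and \ref{lem:le}(1) and Corollary \ref{cor:var} give
\begin{itemize}
\item[(b)] $\displaystyle\lim_M\limsup_N\int\max_U\max_{x\in U}\mathbf E_s\Big[(1-\eta(x))\Big|v(x)-\frac{\bar v_U}{1-\rho_s(x)}\Big|\Big]ds=0$.
\end{itemize}
Moreover $|\nabla_e\bar v_U|\le|U|^{-1/2}|\partial\nabla_eu|$, with an extra $C/|U|$ on the bonds leaving $U$. So Lemma \ref{lem:le}(2) applies to the weight $\xi\bar v_U$.

\emph{Step 3: the weak limit.} For $e=(x,y)$ put $a_e=1-\frac12(\eta(x)+\eta(y))$ and $v_e=u_{11}-\frac12(u_{10}+u_{01})$, where the subscripts are the values at $x$ and $y$. Put $X_H(u)=\sum_xH(x)(1-\eta(x))\partial_xu$ for $H\in\F_b$. Direct computation gives
\begin{gather}
(1-\eta(y))v(y)-(1-\eta(x))v(x)=a_e\,d_eu+\omega_ev_e,\label{eq:i1}\\
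\begin{aligned}
c_e\nabla_eX_H(u)-X_H(c_e\nabla_eu)={}&c_e\,d_eH\,(a_e\,d_eu-\omega_ev_e)\\
&-\omega_e\sum_zH(z)(1-\eta(z))\,\partial_zc_e\;d_eu(\eta^{z,1}),
\end{aligned}\label{eq:i2}\\
L_aX_H(u)-X_H(L_au)=\lambda_-(a)H(a)v(a).\label{eq:i3}
\end{gather}
Let $\mathsf w^N_s(x)=\mathbf E_s[\xi(1-\eta(x))v(x)]$. By these identities, \eqref{eq:odd} and Corollary \ref{cor:var}, $\mathsf w^N$ has the same compactness properties as $\rho^N$. Pass to a subsequence, and write the limit as $(1-\rho)\mathsf v$. Then $|\mathsf v|\le1$, and $\mathsf v$ is weakly continuous in time. It belongs to $L^2(s_0,t;\F_b)$, because $Z_N$ is bounded. By Corollary \ref{cor:var}, $\mathsf v_t=\bar\xi G$, where $\bar\xi=\lim\mathbf E_{s_0}\xi$.

To treat a term containing $\omega_ev_e$, use \eqref{eq:odd} and then \eqref{eq:strongtheta}. This replaces $\omega_e$ by $-\frac12\omega_e^2\Xi_j[\Lambda]$. When $\omega_e\ne0$, the quantity $v_e$ differs by $\frac12|d_eu|$ from the value of $v$ at the empty end of $e$. So (b) and Lemma \ref{lem:le}(2) apply. Since $\chi(\rho)\,d\Gamma(\cdot,\Lambda)=d\Gamma(\cdot,\rho)$, we get
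\begin{equation}\label{eq:ve}
\begin{aligned}
\sigma_N\int\sum_{e\in E_N}d_eP\;\mathbf E_s[\xi\,\omega_ev_e]\,ds&\to-\iint\mathsf v\,d\Gamma(P,\rho)\,ds,\\
\sigma_N\int\sum_ed_eP\;\mathbf E_s[\xi\,c_e\omega_ev_e]\,ds&\to-\iint\mathsf v\,D(\rho)\,d\Gamma(P,\rho)\,ds .
\end{aligned}
\end{equation}
A multiplier as in Lemma \ref{lem:transfer} may be inserted in both limits.

By (a), in front of $d_eu$ we may replace $a_e$ by $1-\rho$, and $\frac12\omega_e^2$ by $\chi(\rho)$. Then \eqref{eq:i1}, the first limit in \eqref{eq:ve} and the Leibniz rule prove the following for $\varphi=\mathbf 1_Edp$:
\begin{equation}\label{eq:weakxi}
\sigma_N\int\sum_e\mathbf E_s\big[\xi\,H'\varphi_e[P]\,d_eu\big]ds\to\iint H'\bar\varphi(\rho)\,d\Gamma(P,\mathsf v)\,ds .
\end{equation}
Here $H'$ is any multiplier as in Lemma \ref{lem:transfer}. By Step 1 and that lemma, \eqref{eq:weakxi} holds for every local field.

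\emph{Step 4: the equation.} The last term of \eqref{eq:i2} is odd. So there too we may replace $\omega_e$ by $-\frac12\omega_e^2\Xi_j[\Lambda]$. By (a) we may then replace $\frac12\omega_e^2$ by $\chi(\rho)$, and $1-\eta(z)$ by $\eta(z)(1-\rho)/\rho$. Up to an error vanishing as $j\to\infty$, the term becomes $H\chi(\rho)(1-\rho)\,\varphi_e[\Lambda]\,d_eu$, where
\[
\varphi_e(p)=\rho^{-1}\sum_z\eta(z)\,\partial_zc^j_e\;d_eu_j(p)(\eta^{z,0}).
\]
By \eqref{eq:Dprime}, $(\varphi,du_j)_\rho=D_j'(\rho)\|p\|^2$. So $\bar\varphi\to D'$ as $j\to\infty$. Summing \eqref{eq:i2} and \eqref{eq:i3}, and using \eqref{eq:ve} and \eqref{eq:weakxi}, we obtain
\begin{multline*}
\frac32\frac d{ds}\int H(1-\rho)\mathsf v\,dm=\int(1-\rho)D\,d\Gamma(H,\mathsf v)+\int\mathsf vD\,d\Gamma(H,\rho)+\int H(1-\rho)D'\,d\Gamma(\rho,\mathsf v)\\
+\Rob\sum_a\lambda_-(a)H(a)\big((1-\rho)\mathsf v+\rho\,\mathsf v^\dagger\big)(a).
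\end{multline*}
Here $D=D(\rho)$, and $\rho\,\mathsf v^\dagger$ is the limit of $\mathbf E_s[\xi\,\eta(x)v(x)]$. It is obtained by the same argument with particles and holes exchanged.

Combine this equation with \eqref{eq:hyd} by the chain rule, which is justified away from $s=0$ by mollifying in time. We find that $\mathsf v$ solves \eqref{eq:lin}, except that for $b=5/3$ the term $\lambda_\Sigma\mathsf v$ is replaced by $\lambda_\Sigma\mathsf v+\lambda_-\frac\rho{1-\rho}(\mathsf v^\dagger-\mathsf v)$. Symmetrically, $\mathsf v^\dagger$ solves \eqref{eq:lin} with the boundary term $\lambda_\Sigma\mathsf v^\dagger+\lambda_+\frac{1-\rho}\rho(\mathsf v-\mathsf v^\dagger)$. The difference $\mathsf v-\mathsf v^\dagger$ has zero terminal value, so it vanishes by uniqueness. Thus $\mathsf v$ solves \eqref{eq:lin}.

The choice $s_0=0$, $\xi=1$ gives the existence of $F$ and \eqref{eq:weak}. For a general tilt, uniqueness gives $\mathsf v=\bar\xi F$. Since $\xi_{s_0}$ may be the indicator of any event, at each time $s_0$ the variable $\bar v_U$ converges in probability to the mean of $(1-\rho_{s_0})F_{s_0}$ over the cell. Now (b) gives \eqref{eq:vF} with the extra factor $1-\eta(x)$. Lemma \ref{lem:max} removes this factor, because $v(x)$ does not depend on $\eta(x)$.
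\end{proof}

\subsection{Strong convergence of the gradient}

\begin{proposition}\label{prop:strong}
We have $\lim_j\limsup_N\|du-\Xi_j[F]\|_N=0$. If $b\ne5/3$, then also $\beta_N\int_0^t\mathbf E_s[v(a)^2]ds\to0$ for each $a\in V_0$.
\end{proposition}
\begin{proof}
We use the time regularization of Landes \cite{La}. Choose $G^n\in\F_b$ with $|G^n|\le1$, $G^n\to G$ in $L^2(m)$ and $\E(G^n)=o(n)$. Solve $\partial_sF^n=n(F^n-F)$ with $F^n_t=G^n$. Then $|F^n|\le1$, and $F^n\to F$ in $L^2(0,t;\F)$.

Apply Proposition \ref{prop:energy} with $F^n$, and let $N\to\infty$. By \eqref{eq:vF}, the first term on the right converges to $-\frac32n\iint(F-F^n)^2dm\,ds\le0$. On each cell, $\Xi_j[\Lambda]$ is bounded by a constant $C_j$ times the oscillation of $\Lambda$ over the corners. So \eqref{eq:strongtheta} and \eqref{eq:vF} give
\[
\limsup_N\|\theta^*\tilde v^*\|_N^2\le C_\ell\int_0^t\|F_s-F^n_s\|_\infty^2\,\E(\Lambda_s)\,ds .
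\]
This vanishes as $n\to\infty$, by dominated convergence. On the left we use \eqref{eq:weak} for the term $c\,du\,dF^n$. If $b\ge5/3$, the boundary term vanishes in the same limits. Finally let $\delta\to0$. We obtain
\[
\limsup_N\int_0^t\mathbf E_s\Big[\sigma_N\sum_ec_e(d_eu)^2+\mathbf 1_{\{b<5/3\}}\beta_N\sum_a\lambda_\Sigma(a)v(a)^2\Big]ds\le\int_0^t\!\!\int D(\rho)\,d\Gamma(F)\,ds .
\]
As $N\to\infty$ and then $j\to\infty$, the corresponding integrals of $c\,du\,\Xi_j[F]$ and of $c\,\Xi_j[F]^2$ both tend to the right-hand side. This follows from \eqref{eq:weak} and Lemma \ref{lem:le}, respectively. Expand the square. For $b>5/3$ the last claim holds because $\beta_N\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noneq}}
Parts (1) and (2) are contained in Corollary \ref{cor:var} and Propositions \ref{prop:hyd} and \ref{prop:weak}. For (3), write
\[
\Y^N_t(G)=|V_N|^{-1/2}\big(u_0(\eta_0)-\mathbf E_0u_0\big)+\mathcal M_t,\qquad\mathcal M_s=|V_N|^{-1/2}\big(u_s(\eta_s)-u_0(\eta_0)\big).
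\]

\subsubsection*{The initial term}
Along a subsequence, the convergence in \eqref{eq:vF} holds at almost every time $\epsilon$. Apply \eqref{eq:crude} on $[0,\epsilon]$ with the function $F_\epsilon$. By \eqref{eq:strongtheta} and Proposition \ref{prop:strong},
\[
\limsup_N3^{-N}\mathbf E_0|v_0-F_\epsilon|^2\le C\Big(\epsilon+\epsilon\,\E(F_\epsilon)+\int_0^\epsilon\big(\E(F_s)+\E(\Lambda_s)\big)ds\Big).
\]
Since $\E(F_s)$ is integrable, the right-hand side tends to zero along a sequence of such times $\epsilon\to0$. Along this sequence $F_\epsilon$ is therefore Cauchy in $L^2(m)$, and its limit is $F_0$ by weak continuity. By the Efron-Stein inequality, the same quantity bounds $\limsup_N3^{-N}\Var(u_0-F_\epsilon)$. So the initial term is approximated in $L^2$ by $\Y^N_0(F_\epsilon)$, which is a sum of independent variables. It is asymptotically Gaussian, with variance $\int\chi(\varrho)F_0^2\,dm$.

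\subsubsection*{The martingale term}
The jumps of $\mathcal M$ are at most $2|V_N|^{-1/2}$, and
\[
\langle\mathcal M\rangle_t=\frac{3^N}{|V_N|}\int_0^t\Big\{\sigma_N\sum_ec_e\omega_e^2(d_eu)^2+\beta_N\sum_a\big[\lambda_+(a)(1-\eta_s(a))+\lambda_-(a)\eta_s(a)\big]v(a)^2\Big\}ds .
\]
By Proposition \ref{prop:strong} and \eqref{eq:vF}, we make a small error in $L^1$ if we replace $du$ by $\Xi_j[F]$ and $\beta_Nv(a)^2$ by $\Rob F_s(a)^2$. The new integrand is a sum of local functions, bounded by $C_j(1+\E(F_s))$. The limit of its mean is given by Lemma \ref{lem:le}(2). The covariance of its values at times $s_0<s$ tends to zero in $L^1(ds)$, by the same lemma applied to a tilt proportional to its value at time $s_0$. Hence $\langle\mathcal M\rangle_t$ converges in $L^1$ to the sum of the last two terms of \eqref{eq:cov}, with $F'=F$.

Given finitely many pairs $(t_i,G_i)$, add the initial terms, and add the martingales stopped at the times $t_i$. All the approximations above are linear in $u$, so they apply to these sums. By the martingale central limit theorem, the sum of the martingales is asymptotically Gaussian and independent of $\eta_0$. The Cram\'er-Wold device gives the convergence of finite-dimensional distributions. The convergence of the brackets in $L^1$, together with the $L^2$ approximation of the initial terms, gives the convergence of covariances. \qed

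\end{document}
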